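# H-slice knots in 4-manifolds with non-zero Seiberg–Witten invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no non-trivial positive knot is H-slice in a closed 4-manifold with $b_1=0$, $b_2^+>1$ and a non-zero Seiberg–Witten invariant. Earlier results of this kind require $b_2^+\equiv 3 \pmod 4$ and an odd invariant. As an application, H-sliceness of the single knot $5_2$ distinguishes every such manifold from every manifold with a $\mathbb{CP}^2$ or $S^2\times S^2$ summand. We also obtain a sharp adjunction inequality for disks bounded by knots with lens space surgeries. To prove these results, we give a constraint on negative definite submanifolds, which rests on the recent simple type theorem of He, Li and Wang.

## 1. Introduction

The knots that bound disks in a 4-manifold carry information about its smooth structure. For a closed 4-manifold $X$, let $X^\circ=X\setminus\operatorname{int}B^4$, and identify $H_2(X^\circ,\partial X^\circ)$ with $H_2(X)$. A knot in $S^3=\partial X^\circ$ is *$k$-slice* in $X$ if it bounds a properly embedded disk $D\subset X^\circ$ with $[D]^2=-k$. It is *H-slice* in $X$ if it bounds such a disk with $[D]=0$.

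Manolescu, Marengon and Piccirillo [MMP] showed that the right-handed trefoil is H-slice in $3\mathbb{CP}^2\#20\overline{\mathbb{CP}}^2$, but not in the homeomorphic manifold $K3\#\overline{\mathbb{CP}}^2$. Iida, Mukherjee and Taniguchi [IMT] and Baraglia [Bar] extended the obstruction to Bennequin type genus bounds. Nakamura and Qin [NQ, Theorem 1.2] proved that a $k$-slice knot $K$ in a symplectic 4-manifold with $b_1=0$ and $b_2^+\equiv3\pmod 4$ satisfies $k>\mathrm{TB}(K)$, where $\mathrm{TB}$ is the maximal Thurston–Bennequin number.

These arguments use the Bauer–Furuta invariant of a connected sum. For a manifold with $b_1=0$ and a non-zero Seiberg–Witten invariant, they require that $b_2^+\equiv3\pmod4$ and that the invariant is odd. For instance, they do not apply to the elliptic surface $E(3)$ or to the quintic surface. The Heegaard Floer inequality in [MMP] needs no congruence, but it does not obstruct null-homologous disks. This leaves the following question.

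**Question 1.1.** Let $X$ be a closed, simply connected, non-spin 4-manifold with $b_2^+>1$ and a non-zero Seiberg–Witten invariant. Does the set of H-slice knots always distinguish $X$ from the homeomorphic manifold $b_2^+\mathbb{CP}^2\#\,b_2^-\overline{\mathbb{CP}}^2$?

In this paper we answer this question affirmatively, using one knot for all $X$.

All manifolds below are smooth, connected and oriented. A spin$^c$ structure $\mathfrak s$ on $X$ is *basic* if the integer valued Seiberg–Witten invariant $\mathrm{SW}(X,\mathfrak s)$ is non-zero. We call a closed 4-manifold $X$ *admissible* if $b_1(X)=0$, $b_2^+(X)>1$ and $X$ has a basic spin$^c$ structure. By Taubes' theorem [Tau], every closed symplectic 4-manifold with $b_1=0$ and $b_2^+>1$ is admissible.

### 1.1. Positive knots and exotic smooth structures

A knot is *positive* if it has a diagram with only positive crossings.

**Theorem 1.2.** *Let $X$ be admissible. If a non-trivial positive knot is $k$-slice in $X$, then $k\ge2$. In particular, no non-trivial positive knot is H-slice in $X$.*

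We write $5_2$ for the positive chirality of that knot.

**Corollary 1.3.** *The knot $5_2$ is H-slice in every closed 4-manifold with a $\mathbb{CP}^2$ or $S^2\times S^2$ summand, and in no admissible 4-manifold. Hence Question 1.1 has an affirmative answer.*

The corollary also applies to spin manifolds. It distinguishes every admissible manifold homeomorphic to $aK3\#\,b(S^2\times S^2)$, with $b\geq1$, from that connected sum.

### 1.2. An adjunction inequality for disks

Theorem 1.2 is a case of a more general inequality. A *positive twist with linking number $a$* adds a right-handed full twist to the strands of a knot that cross a disk algebraically $a$ times. Changing a positive crossing to a negative one is a positive twist with linking number $0$. We denote the Seifert genus of a knot $J$ by $g(J)$.

**Theorem 1.4.** *Let $X$ be admissible and let $\mathfrak s$ be basic. Suppose that a knot $K$ bounds an immersed disk in $X^\circ$ representing a class $\alpha$, with $\delta$ positive double points and any number of negative ones. Let $J$ be obtained from $K$ by $m\geq0$ positive twists with linking numbers $a_1,\dots,a_m$. Suppose that $S^3_p(J)$ is a lens space for a positive integer $p$ with*

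$$
p\ \ge\ -\alpha^2+4\delta+\sum_{i=1}^m a_i^2 .
$$

*Then*

$$
|\langle c_1(\mathfrak s),\alpha\rangle|+\alpha^2+2g(J)\ \le\ 2\delta+\sum_{i=1}^m|a_i|\,(|a_i|-1).
$$

Every positive torus knot $T_{u,v}$ has a lens space surgery, with $p=uv+1$ [Mo].

**Corollary 1.5.** *Let $X$ be admissible, and suppose that $S^3_p(J)$ is a lens space for a positive integer $p$.*

1. *If $J$ is $k$-slice in $X$, then $k\ge2g(J)>\mathrm{TB}(J)$.*
2. *A null-homologous immersed disk in $X^\circ$ bounded by $J$ has at least $\min\{g(J),\lfloor p/4\rfloor+1\}$ positive double points. For $J=T_{2,2n+1}$, the least possible number is $n$.*

**Remark 1.6.** Theorem 1.4 is sharp. The knot $T_{u,u+1}$ arises from the unknot $T_{u,1}$ by a positive twist with linking number $u$. It therefore bounds an embedded disk in $(X\#\overline{\mathbb{CP}}^2)^\circ$ representing $u$ times the exceptional class. For this disk both sides of the inequality are zero.

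**Remark 1.7.** When $b_2^+\equiv3\pmod4$ and the invariant is odd, [IMT] and [Bar] treat more knots than we do, and they allow surfaces of positive genus. We do not prove $k>\mathrm{TB}(K)$ for an arbitrary knot $K$ in an arbitrary admissible manifold. To our knowledge that problem remains open.

### 1.3. Negative definite submanifolds

Let $N$ be a compact 4-manifold bounded by a rational homology 3-sphere, with $b_1(N)=b_2^+(N)=0$. For a spin$^c$ structure $\mathfrak u$ on $N$, put

$$
\mu(N,\mathfrak u)=c_1(\mathfrak u)^2+b_2(N)\in\mathbb Q .
$$

The next theorem says that a basic spin$^c$ structure always maximizes this quantity among all such fillings of the boundary.

**Theorem 1.8.** *Let $X$ be admissible and let $\mathfrak s$ be basic. Let $N\subset X$ be a compact codimension zero submanifold with $b_1(N)=b_2^+(N)=0$. Suppose that $Y=\partial N$ is a rational homology 3-sphere with a positive scalar curvature metric. Let $N'$ be any compact 4-manifold with $\partial N'=Y$ and $b_1(N')=b_2^+(N')=0$, and let $\mathfrak u$ be a spin$^c$ structure on $N'$ with $\mathfrak u|_Y=\mathfrak s|_Y$. Then*

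$$
\mu(N',\mathfrak u)\le\mu(N,\mathfrak s|_N).
$$

**Corollary 1.9.** *If the Poincaré homology sphere embeds in an admissible manifold $X$, then $b_2^-(X)\ge8$.*

By contrast, the Poincaré sphere embeds in $\mathbb{CP}^2\#\overline{\mathbb{CP}}^2$, which is the double of the $(+1)$-trace of the right-handed trefoil.

The proof of Theorem 1.8 combines a blowup formula of Kato, Kishimoto, Nakamura and Yasui [KKNY] with the simple type theorem of He, Li and Wang [HLW]. We apply the latter to an auxiliary manifold, which need not be symplectic even when $X$ is.

Several ingredients have precedents. Cochran and Gompf [CG] showed that positive knots are not slice by comparing them with the trefoil and using the $E_8$ plumbing with Donaldson's theorem. The comparison of a knot trace with a sharp plumbing is familiar from the study of L-space surgeries [OwS, Gr]. Liu and Qin [LQ] have used the simple type theorem as an obstruction in the geography of spin 4-manifolds.

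The paper is organized as follows. Section 2 recalls the gauge theory we need and proves Theorem 1.8 and Corollary 1.9. Section 3 proves Theorem 1.4 and Corollary 1.5. Section 4 proves Theorem 1.2 and Corollary 1.3.

## 2. Replacing a negative definite submanifold

### 2.1. Review of the Seiberg–Witten and Bauer–Furuta invariants

Let $Z$ be a closed 4-manifold with $b_1(Z)=0$ and $b_2^+(Z)>1$, and let $\mathfrak s$ be a spin$^c$ structure on $Z$. The complex index of the Dirac operator and the virtual dimension of the moduli space are

$$
l(\mathfrak s)=\frac{c_1(\mathfrak s)^2-\sigma(Z)}8,\qquad d(\mathfrak s)=2l(\mathfrak s)-1-b_2^+(Z).
\tag{2.1}
$$

If $d(\mathfrak s)$ is even and non-negative, then $\mathrm{SW}(Z,\mathfrak s)$ is the evaluation of the $d(\mathfrak s)/2$-th power of the point class on the moduli space. Otherwise it is zero.

**Theorem 2.1** ([BF, Propositions 3.3 and 3.4]). *Suppose that $l(\mathfrak s)>0$. The Bauer–Furuta invariant is a class*

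$$
\mathrm{BF}(Z,\mathfrak s)\in\pi^{b_2^+(Z)-1}\big(\mathbb{CP}^{\,l(\mathfrak s)-1}\big)
$$

*in stable cohomotopy. If $b_2^+(Z)=2r+1$ and $d(\mathfrak s)\ge0$, then its Hurewicz image is $\pm\mathrm{SW}(Z,\mathfrak s)\,x^r$, where $x$ is the hyperplane class.*

The following formula extends Bauer's blowup formula [Bau] by means of Manolescu's gluing theorem [Man].

**Theorem 2.2** ([KKNY, §2.2]). *For $i=1,2$, let $Z_i=W\cup_YN_i$ be closed 4-manifolds with $b_1=0$ and $b_2^+>1$. Suppose that $Y$ is a rational homology 3-sphere with a positive scalar curvature metric, and that $b_1(N_i)=b_2^+(N_i)=0$. Let $\mathfrak s_i$ be spin$^c$ structures on $Z_i$ which agree on $W$ and satisfy $0<l(\mathfrak s_1)\le l(\mathfrak s_2)$. Then $\mathrm{BF}(Z_1,\mathfrak s_1)$ is the pull-back of $\mathrm{BF}(Z_2,\mathfrak s_2)$ by the inclusion $\mathbb{CP}^{\,l(\mathfrak s_1)-1}\subset\mathbb{CP}^{\,l(\mathfrak s_2)-1}$.*

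**Theorem 2.3** (Simple type theorem [HLW, Corollary 1.3]). *Let $Z$ be a closed 4-manifold with $b_2^+(Z)>1$. If $\mathrm{SW}(Z,\mathfrak s)\ne0$, then $d(\mathfrak s)=0$.*

We use the first two theorems in the following form, which is close to the gluing formula of Fintushel and Stern for rational blowdowns [FS].

**Lemma 2.4.** *Let $Z_i$ be as in Theorem 2.2, and let $\mathfrak s_i$ be spin$^c$ structures on $Z_i$ which agree on $W$. If $\mathfrak s_1$ is basic and $d(\mathfrak s_1)\le d(\mathfrak s_2)$, then $\mathfrak s_2$ is basic.*

*Proof.* The two manifolds have the same $b_2^+$. Since $\mathfrak s_1$ is basic, $d(\mathfrak s_1)$ is even and non-negative. By (2.1), we have $b_2^+=2r+1$ and $r+1\le l(\mathfrak s_1)\le l(\mathfrak s_2)$.

The restriction map

$$
H^{2r}\big(\mathbb{CP}^{\,l(\mathfrak s_2)-1}\big)\to H^{2r}\big(\mathbb{CP}^{\,l(\mathfrak s_1)-1}\big)
$$

is therefore an isomorphism of infinite cyclic groups. The Hurewicz map is natural, so Theorems 2.1 and 2.2 give $\mathrm{SW}(Z_2,\mathfrak s_2)=\pm\mathrm{SW}(Z_1,\mathfrak s_1)\neq0$. ∎

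Taking $Y=S^3$ recovers the usual blowup formula. That is, if $\mathfrak s$ is basic on $X$, then so is each extension of $\mathfrak s$ to $X\#n\overline{\mathbb{CP}}^2$ whose first Chern class takes the values $\pm1$ on the exceptional classes. In particular, blowups of admissible manifolds are admissible.

### 2.2. Proof of Theorem 1.8

*Proof of Theorem 1.8.* Let $W=X\setminus\operatorname{int}N$ and $X'=W\cup_YN'$. Since $Y$ is a rational homology sphere, we have $b_1(X')=0$ and $b_2^+(X')=b_2^+(X)>1$. Glue $\mathfrak s|_W$ to $\mathfrak u$ to obtain a spin$^c$ structure $\mathfrak s'$ on $X'$.

Both $c_1^2$ and the signature are additive under gluing along $Y$. Moreover, $\sigma(N)=-b_2(N)$ and $\sigma(N')=-b_2(N')$. Hence (2.1) gives

$$
d(\mathfrak s')-d(\mathfrak s)=\tfrac14\big(\mu(N',\mathfrak u)-\mu(N,\mathfrak s|_N)\big).
$$

Suppose that the right hand side is positive. Then $d(\mathfrak s')>d(\mathfrak s)\ge0$, and $\mathfrak s'$ is basic by Lemma 2.4. This contradicts Theorem 2.3 for $X'$. ∎

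*Proof of Corollary 1.9.* Since $b_1(X)=0$, the embedded Poincaré sphere separates $X$, and both sides have $b_1=0$. A splitting along a 3-manifold of positive scalar curvature with $b_2^+>0$ on both sides forces the Seiberg–Witten invariants to vanish (see [KM]). So one side $N$ has $b_2^+(N)=0$.

Let $P$ be the negative definite $E_8$ plumbing. If $\partial N=-\partial P$, then $N\cup P$ is a closed definite manifold whose form has an $E_8$ summand. This contradicts Donaldson's theorem [Do], so $\partial N=\partial P$.

Let $\mathfrak s$ be basic. Applying Theorem 1.8 to $P$ with its spin structure, we obtain

$$
8\le c_1(\mathfrak s|_N)^2+b_2(N)\le b_2(N)\le b_2^-(X). \qquad ∎
$$

## 3. Disks bounded by knots with lens space surgeries

### 3.1. Review of the correction terms

To avoid a clash with the virtual dimension, we write $d_{\mathrm{HF}}(Y,\mathfrak t)$ for the Ozsváth–Szabó correction term. It is invariant under conjugation of $\mathfrak t$, and it changes sign when the orientation of $Y$ is reversed [OS1]. A lens space, with either orientation, bounds a negative definite linear plumbing.

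**Theorem 3.1** ([OS2, Corollary 1.5]). *Let $Y$ be a lens space and let $P$ be the negative definite linear plumbing with $\partial P=Y$. Every spin$^c$ structure $\mathfrak t$ on $Y$ extends to a spin$^c$ structure $\mathfrak u$ on $P$ with $\mu(P,\mathfrak u)=4d_{\mathrm{HF}}(Y,\mathfrak t)$.*

Let $X_p(J)$ be the trace of $p$-surgery on $J$. Write the symmetrized Alexander polynomial of $J$ as $\sum_jA_jT^j$, and put $t_i(J)=\sum_{j\ge1}jA_{i+j}$ for $i\ge0$.

**Theorem 3.2** ([OS1, OS3, OwS, KMOS]; see also [Gr, §2]). *Suppose that $S^3_p(J)$ is a lens space for a positive integer $p$.*

1. *We have $p\ge2g(J)-1$.*
2. *We have $t_i(J)\ge0$, with equality if and only if $i\ge g(J)$.*
3. *Let $0\le i\le p/2$. Let $\mathfrak t$ be the restriction to $S^3_p(J)$ of a spin$^c$ structure on $X_p(J)$ whose first Chern class takes a value congruent to $\pm(p-2i)$ modulo $2p$ on a generator of $H_2(X_p(J))$. Then*

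$$
4d_{\mathrm{HF}}\big(S^3_p(J),\mathfrak t\big)=\frac{(p-2i)^2}{p}-1-8t_i(J).
$$

### 3.2. Proof of Theorem 1.4

We first treat an embedded disk whose framing is the surgery slope.

**Proposition 3.3.** *Let $X$ be admissible and let $\mathfrak s$ be basic. Suppose that $S^3_p(J)$ is a lens space for a positive integer $p$, and that $J$ bounds an embedded disk $D\subset X^\circ$ with $[D]^2=-p$. Then*

$$
|\langle c_1(\mathfrak s),[D]\rangle|\le p-2g(J).
$$

*Proof.* Let $N\subset X$ be the union of the removed 4-ball and a tubular neighborhood of $D$. Then $N\cong-X_p(J)$, and $H_2(N)$ is generated by a class mapping to $[D]$. Thus $b_1(N)=b_2^+(N)=0$. The boundary $Y=-S^3_p(J)$ is a lens space, so it has a positive scalar curvature metric.

Put $c=|\langle c_1(\mathfrak s),[D]\rangle|$. Then $c\equiv p\pmod2$ and

$$
\mu(N,\mathfrak s|_N)=1-\frac{c^2}{p}.
$$

Let $c_0$ be the distance from $c$ to $2p\mathbb Z$. Then $c_0\le c$, and $c_0=p-2i$ for an integer $i$ with $0\le i\le p/2$. By Theorem 3.2(3), with the orientation reversed,

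$$
4d_{\mathrm{HF}}(Y,\mathfrak s|_Y)=1-\frac{c_0^2}{p}+8t_i(J).
$$

By Theorem 3.1, this number equals $\mu(P,\mathfrak u)$ for some extension $\mathfrak u$ of $\mathfrak s|_Y$ to the linear plumbing $P$ bounded by $Y$. Theorem 1.8 with $N'=P$ now gives

$$
\frac{c^2-c_0^2}{p}+8t_i(J)\le0 .
$$

Both terms are non-negative, so $c=c_0$ and $t_i(J)=0$. By Theorem 3.2(2) we have $i\ge g(J)$. Therefore $c=p-2i\le p-2g(J)$. ∎

*Proof of Theorem 1.4.* We modify the disk by three kinds of blowup. Each blowup adds a multiple of a new exceptional class $e$ to the class of the disk.

First, blow up every double point and take the proper transform. A positive double point changes the class by $\pm2e$, and a negative one leaves it unchanged. The disk is now embedded.

Second, perform the twists in order. For the $i$-th twist, attach a $(-1)$-framed 2-handle to the boundary along the unknot encircling the twisted strands, and extend the disk by a product annulus. The new boundary is again $S^3$, and the boundary knot has acquired the prescribed positive twist. The ambient manifold has been blown up once, and the class has changed by $\pm a_ie$. After these steps $J$ bounds an embedded disk of square $-k$, where

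$$
k=-\alpha^2+4\delta+\sum_ia_i^2\le p .
$$

Third, blow up $p-k$ interior points of the disk. Each of these blowups changes the class by $\pm e$.

We obtain a blowup $\widetilde X$ of $X$ in which $J$ bounds an embedded disk of class

$$
\beta=\alpha+\sum_jn_je_j,\qquad \beta^2=\alpha^2-\sum_jn_j^2=-p .
$$

By the blowup formula, we may choose the signs on the exceptional classes so that a basic extension $\tilde{\mathfrak s}$ of $\mathfrak s$ satisfies

$$
|\langle c_1(\tilde{\mathfrak s}),\beta\rangle|=|\langle c_1(\mathfrak s),\alpha\rangle|+\sum_j|n_j| .
$$

Proposition 3.3 for $\widetilde X$ gives

$$
|\langle c_1(\mathfrak s),\alpha\rangle|+\sum_j|n_j|\ \le\ p-2g(J)\ =\ -\alpha^2+\sum_jn_j^2-2g(J).
$$

Finally, $\sum_j(n_j^2-|n_j|)=2\delta+\sum_i|a_i|(|a_i|-1)$, which proves the theorem. ∎

*Proof of Corollary 1.5.* (1) If $k\le p$, then Theorem 1.4 with $\delta=m=0$ gives $k\ge2g(J)$. If $k>p$, the same conclusion follows from Theorem 3.2(1). Bennequin's inequality [Be] gives $\mathrm{TB}(J)\le2g(J)-1$.

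(2) Let $\delta$ be the number of positive double points. If $4\delta\le p$, then Theorem 1.4 with $\alpha=0$ and $m=0$ gives $\delta\ge g(J)$. Otherwise $\delta\ge\lfloor p/4\rfloor+1$.

For $T_{2,2n+1}$ we have $g=n$ and $p=4n+3$, so the bound is $n$. It is attained by the disk in a collar of $\partial X^\circ$ obtained from the usual $n$ unknotting crossing changes. ∎

## 4. Positive knots and exotic smooth structures

*Proof of Theorem 1.2.* Let $K$ be a non-trivial positive knot, and take a positive diagram of $K$. By a theorem of Taniyama [Tan], every regular projection of a non-trivial knot is also a projection of a trefoil (see also [CG]). Switching all crossings mirrors a knot, so the projection of our diagram is a projection of the right-handed trefoil $T_{2,3}$. Hence $T_{2,3}$ is obtained from $K$ by changing some positive crossings to negative ones. These changes are positive twists with linking number $0$.

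Suppose that $K$ bounds an embedded disk of class $\alpha$ with $\alpha^2=-k$. We may assume that $k\le7$. The manifold $S^3_7(T_{2,3})$ is a lens space, so Theorem 1.4 applies with $J=T_{2,3}$, $p=7$ and $\delta=0$. For a basic $\mathfrak s$ it gives

$$
k\ge|\langle c_1(\mathfrak s),\alpha\rangle|+2\ge2 . \qquad ∎
$$

The existence part of Corollary 1.3 uses a standard surgery on a Seifert surface (compare [MMP, Lemma 2.10]).

**Lemma 4.1.** *If a closed 4-manifold $Z$ contains an embedded sphere of square $1$ or $2$, then $5_2$ is H-slice in $Z$.*

*Proof.* The knot $5_2$ bounds a genus one Seifert surface $F$ obtained by plumbing two unknotted annuli. Their cores $\gamma_1$ and $\gamma_2$ have surface framings $-1$ and $-2$.

Suppose that $Z$ contains a sphere of square $n\in\{1,2\}$. Puncture $Z$ at a point of this sphere. The unknot $\gamma_n$ then bounds a disk $D_0\subset Z^\circ$ of square $n$. This disk induces the framing $-n$ on $\gamma_n$, which agrees with the surface framing.

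We can therefore remove an annular neighborhood of $\gamma_n$ from $F$ and attach two disjoint parallel copies of $D_0$. Since $\gamma_n$ is non-separating in $F$, the result is a disk. After pushing its interior off $\partial Z^\circ$, it is a properly embedded disk bounded by $5_2$. The two copies of $D_0$ occur with opposite orientations, so the disk is null-homologous. ∎

*Proof of Corollary 1.3.* A line in $\mathbb{CP}^2$ has square $1$, and the diagonal in $S^2\times S^2$ has square $2$. By Lemma 4.1, the knot $5_2$ is H-slice in every closed 4-manifold with either summand. By Theorem 1.2, it is not H-slice in any admissible manifold.

A manifold $X$ as in Question 1.1 is admissible. By the theorems of Donaldson [Do] and Freedman [Fr], it is homeomorphic to $b_2^+\mathbb{CP}^2\#\,b_2^-\overline{\mathbb{CP}}^2$, which has a $\mathbb{CP}^2$ summand. Thus $5_2$ is H-slice in exactly one of the two manifolds. ∎
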